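\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\dq}{\mathcal{D}}
\newcommand{\C}{\operatorname{C}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Presentations of Dehn quandles of arbitrary Gaussian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dhanwani, Raundal and Singh found a presentation for the Dehn quandle of a right Gaussian monoid under four conditions on its generators. We show that one of these conditions already forces the monoid to be Garside, and we give a presentation that holds for every Gaussian monoid and every finite generating set. It is finite for all Garside monoids and all homogeneous Gaussian monoids. In the homogeneous case it has $O(n^3)$ relations on the $n$ atoms, and this order is best possible. For monoids that are only right Gaussian we determine exactly when the presentation is valid, and show that it can fail.
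\end{abstract}

\maketitle

\section{Introduction}

Quandles were introduced by Joyce \cite{Joyce} and Matveev \cite{Matveev} as invariants of knots, and their axioms abstract conjugation in a group. If $S$ generates a group $G$, then the set $S^G$ of conjugates of its elements is a quandle under $x*y=yxy^{-1}$. This is the \emph{Dehn quandle} $\dq(S^G)$ of \cite{DRS1}. A presentation of $G$ does not by itself yield one of $\dq(S^G)$, since the quandle also records the centralisers of the generators. Early presentations are those of Kamada and Matsumoto \cite{KM} for braid groups, and of Niebrzydowski and Przytycki \cite{NP} for the mapping class group of the torus.

Dhanwani, Raundal and Singh \cite[Theorem 2.20]{DRS} extended the braid case to pairs $(M,S)$ of \emph{type $\mathcal R_1$}. Here $M$ is a right Gaussian monoid, and $S$ is a generating set subject to four conditions, recalled in Subsection \ref{sub-finite}. Spherical Artin monoids satisfy them, but a Garside monoid as small as $\langle a,b\mid aba=b^2\rangle$ does not. For other Garside groups, finite presentability is deduced in \cite[Corollary 3.2]{DRS} from the finite generation of centralisers \cite{FG2}. That argument does not reach Gaussian groups without a Garside element.

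The purpose of this paper is to remove all four conditions. We take the positive conjugates of the elements of $S$ as generators, and we write one relation for each minimal positive conjugator. Positive conjugators go back to Garside \cite{Garside}, Elrifai and Morton \cite{EM} and Picantin \cite{Pic1}. The minimal ones were introduced for Garside groups by Franco and Gonz\'alez-Meneses \cite{FG1,FG2}; see also the conjugacy categories of \cite[Chapter VIII]{DDGKM}.

Section \ref{sec-gaussian} contains the main result, Theorem \ref{thm-main}. It gives a necessary and sufficient condition for this presentation to be valid for a right Gaussian monoid, and shows that every Gaussian monoid meets it. The presentation is finite for Garside monoids and for homogeneous Gaussian monoids (Corollary \ref{cor-finite}). Every monoid of type $\mathcal R_1$ turns out to be Garside, so \cite[Theorem 2.20]{DRS} is a special case (Proposition \ref{prop-collapse}). After some examples, we construct a right Gaussian monoid for which the presentation fails (Theorem \ref{thm-fail}). In Section \ref{sec-lower} we bound from below the number of relations of an arbitrary Dehn quandle (Theorem \ref{thm-lower}). This gives the converse of \cite[Corollary 3.2]{DRS}, a right Gaussian quandle with no finite presentation, and the optimality of the cubic number of relations (Theorem \ref{thm-cubic}). We do not decide whether a finite presentation exists for every two-sided Gaussian monoid; see Remark \ref{rem-open}.

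\section{Presentations of Dehn quandles of Gaussian groups}\label{sec-gaussian}

We write $x^g=g^{-1}xg$ in a group. If $S$ is a subset of a quandle $Q$, then the free group $F(S)$ acts on $Q$ by automorphisms through $s\cdot q=q*s$. Thus
$$(s_1s_2\cdots s_n)\cdot q=q*s_n*\cdots*s_2*s_1,$$
where products are associated to the left. The subquandle generated by $S$ is $F(S)\cdot S$.

\subsection{Preliminaries on right Gaussian monoids}

Our terminology is that of \cite{DRS}. A monoid $M$ is \emph{atomic} if it has a finite generating set such that the words representing any given element have bounded length. Then $1$ is the only invertible element, each element has finitely many divisors, and the set $A$ of atoms is the least generating set. We denote by $\|g\|$ the largest number of non-trivial factors in a factorisation of $g$. A \emph{weight} is a homomorphism $M\to\Z$ that is positive on $A$, and $M$ is \emph{homogeneous} if it has a weight equal to $1$ on $A$.

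An atomic cancellative monoid is \emph{right Gaussian} if it is a lattice under left divisibility, and \emph{Gaussian} if it is also a lattice under right divisibility. A Gaussian monoid is \emph{Garside} if it has an element $\Delta$ whose left and right divisors coincide and generate it. In that case $\Delta M=M\Delta$, and some power of $\Delta$ is central \cite{Dehornoy}.

A right Gaussian monoid $M$ embeds in its group of fractions $G=MM^{-1}$. We order $G$ by setting $g\le h$ if $g^{-1}h\in M$. This order is invariant under left multiplication, and two elements with a common lower bound have a least upper bound $g\vee h$. For $g,h\in M$, put $g\backslash h=g^{-1}(g\vee h)$. Let $S$ be a finite generating set of $M$, always with $1\notin S$, and let $f(s,t)$ be a word on $S$ representing $s\backslash t$. By \cite[Theorem 4.1]{DP},
\begin{equation}\label{eq-group}
G=\langle S\mid sf(s,t)=tf(t,s)\text{ for }s,t\in S\rangle.
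\end{equation}

We shall use two standard criteria. The first is a form of \cite[Lemma 2.1]{BEZ}.

\begin{lemma}\label{lem-local}
Let $M$ be an atomic submonoid of a group. If any two elements have a common right multiple, and any two members of some generating set have a least one, then $M$ is right Gaussian.
\end{lemma}

\begin{proof}
We show by induction on $\|m\|$ that non-trivial elements $g,h\le m$ have a least common right multiple. Choose generators $c\le g$ and $d\le h$. The induction hypothesis for $c^{-1}m$ shows that $g'=g\vee(c\vee d)$ exists, and that for $d^{-1}m$ shows that $g'\vee h$ exists. The latter is $g\vee h$. The meet of two elements is the join of their finitely many common left divisors.
\end{proof}

\begin{lemma}\label{lem-delta}
Let $M$ be right Gaussian, and let $\delta$ be a common right multiple of its atoms with $\delta^{-1}M\delta\subseteq M$. Then $M$ is a Garside monoid with Garside element $\delta$.
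\end{lemma}

\begin{proof}
The injective endomorphism $\phi(g)=g^\delta$ of $M$ fixes $\delta$, so it permutes the finite set of left divisors of $\delta$. Hence it has finite order, and $\delta M=M\delta$. If $\delta=gh$, then $\delta=h\phi(g)=\phi^{-1}(h)g$, so the left and right divisors of $\delta$ agree. The map $g\mapsto g^{-1}\delta^k$ is an order-reversing bijection from the left divisors of $\delta^k$ to its right divisors, which therefore form a lattice under right divisibility. These lattices exhaust $M$, since a product of $k$ atoms divides $\delta^k$ on either side.
\end{proof}

\subsection{Presentations without conditions on the generators}

Let $M$ be right Gaussian, with $A$, $S$ and $G$ as above. Put
$$X=S^G\cap M\qquad\text{and}\qquad P(x)=\{g\in G\mid x^g\in M\}=\{g\in G\mid g\le xg\}.$$
Clearly $P(x^g)=g^{-1}P(x)$, and in particular $xP(x)=P(x)$. If $g,h\in P(x)$ have a least upper bound in $G$, then it lies in $P(x)$, because $x(g\vee h)$ is an upper bound of $g$ and $h$. We call $P(x)$ \emph{directed} if any two of its elements have a common upper bound in $P(x)$.

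For $x\in X$, let $\Min(x)$ be the set of minimal elements of $(P(x)\cap M)\setminus\{1\}$. For each such element $\rho$, choose a positive word $w_\rho$ on $S$ representing it.

\begin{theorem}\label{thm-main}
Let $M$ be a right Gaussian monoid and $S$ a finite generating set. Consider the quandle presentation with generating set $X$ and relations
\begin{enumerate}[(1)]
\item $w_\rho\cdot x^\rho=x$, for $x\in X$ and $\rho\in\Min(x)$;
\item $\big(sf(s,t)\big)\cdot u=\big(tf(t,s)\big)\cdot u$, for $s,t,u\in S$ with $s\ne t$.
\end{enumerate}
It is a presentation of $\dq(S^G)$ if and only if $P(s)$ is directed for every $s\in S$. This is the case whenever any two elements of $M$ have a right g.c.d., and hence for every Gaussian monoid.
\end{theorem}

We prove two lemmas first. The first makes the relations (1) explicit; compare \cite[Sections 4 and 5]{FG1} for Garside monoids.

\begin{lemma}\label{lem-min}
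For $x\in M$ and $a\in A$, define $a_0=a$ and $a_{k+1}=x\backslash a_k$. If $\{a_k\mid k\ge0\}$ is finite, then
$$\rho(x,a)=\bigvee_{k\ge0}a_k$$
is the least element of $P(x)\cap aM$. Otherwise $P(x)\cap aM$ is empty. Consequently $\Min(x)$ consists of the minimal ones among the elements $\rho(x,a)$, and $|\Min(x)|\le|A|$.
\end{lemma}

\begin{proof}
Let $g\in P(x)\cap aM$. If $a_k\le g$, then $x\vee a_k\le xg$, so $a_{k+1}\le g$. Thus every $a_k$ is among the finitely many divisors of $g$. Conversely, if the $a_k$ are finite in number and $\rho$ is their join, then $a_k\le xa_{k+1}\le x\rho$ for all $k$, whence $\rho\le x\rho$.
\end{proof}

\begin{lemma}\label{lem-join}
If $M$ has right g.c.d.'s, then any two elements of $G$ have a least upper bound.
\end{lemma}

\begin{proof}
It suffices to treat $1$ and $g=pq^{-1}$, where $p,q\in M$ have trivial right g.c.d. Then $p=gq$ is an upper bound. Let $p'=gq'$ be another, with $p',q'\in M$. Choose $c,c'\in M$ with $pc=p'c'$; then $qc=q'c'$. The right g.c.d.\ of $pc$ and $qc$ has the form $ec$, where $e$ is a right divisor of $p$ and $q$, so it equals $c$. Hence $c'$ is a right divisor of $c$, which gives $p\le p'$.
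\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The last assertion follows from Lemma \ref{lem-join}. Let $Q$ be the presented quandle, with generators $[x]$ for $x\in X$. The relations hold in $\dq(S^G)$, so there is an $F(S)$-equivariant surjection $\pi:Q\to\dq(S^G)$ with $\pi[x]=x$.

Suppose that $P(s)$ is directed for all $s\in S$. Then so is $P(x)$ for all $x\in X$. We claim that every $g\in P(x)$ is represented by some $w\in F(S)$ with
\begin{equation}\label{eq-transport}
w\cdot[x^g]=[x].
\end{equation}
For $g\in M\setminus\{1\}$, write $g=\rho g'$ with $\rho\in\Min(x)$ and $g'\in P(x^\rho)\cap M$. The claim then follows from (1) by induction on $\|g\|$. For general $g$, choose $p\in P(x)$ above $1$ and $g$, and put $q=g^{-1}p\in P(x^g)\cap M$. There are words $w_1,w_2$ representing $p,q$ with $w_1\cdot[x^p]=[x]$ and $w_2\cdot[x^p]=[x^g]$, and we take $w=w_1w_2^{-1}$.

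By \eqref{eq-transport}, the elements $[s]$ with $s\in S$ generate $Q$. The relations (2) say that the two sides of each relation in \eqref{eq-group} act alike on these generators, and hence on all of $Q$. So the action of $F(S)$ factors through $G$, and every element of $Q$ has the form $g\cdot[s]$. If $g\cdot[s]$ and $h\cdot[t]$ have the same image under $\pi$, then $t=s^{g^{-1}h}$, and \eqref{eq-transport} gives $g^{-1}h\cdot[t]=[s]$. Thus $\pi$ is injective.

Conversely, suppose that $\pi$ is injective. Let $Q'$ be the set of pairs $(x,K)$, where $x\in S^G$ and $K$ is a connected component of the poset $P(x)$. The group $G$ acts by $h\cdot(x,K)=(hxh^{-1},hK)$. Since $g\le xg$ for $g\in K$, the element $x$ fixes $(x,K)$. Hence $(x,K)*(y,L)=y\cdot(x,K)$ makes $Q'$ a quandle. For $x\in X$, let $K_x$ be the component of $1$ in $P(x)$. The pairs $(x,K_x)$ satisfy (1) and (2), so they define a $G$-equivariant map $\dq(S^G)\to Q'$. For $g\in P(s)$, equivariance gives $K_s=gK_{s^g}\ni g$. Thus $P(s)$ is connected. Any two of its elements with a common lower bound have their join in $P(s)$, so induction along a zigzag shows that $P(s)$ is directed.
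\end{proof}

\begin{remark}\label{rem-variants}
The proof allows any presentation of $G$ on $S$ in place of \eqref{eq-group}, and \eqref{eq-transport} eliminates the generators outside $S$. The left-handed version is obtained by applying the theorem to $M^{-1}$, since inversion exchanges $*$ and $*^{-1}$.
\end{remark}

\subsection{Finite presentations and pairs of type $\mathcal R_1$}\label{sub-finite}

\begin{corollary}\label{cor-finite}
The presentation of Theorem \ref{thm-main} is a finite presentation of $\dq(S^G)$ if $M$ is a Garside monoid, or a Gaussian monoid with a weight. If $M$ is a homogeneous Gaussian monoid with $n$ atoms, then $\dq(A^G)$ has a presentation on $A$ with at most $n(n-1)(n+2)/2$ relations.
\end{corollary}

\begin{proof}
By Lemma \ref{lem-min}, the presentation is finite as soon as $X$ is. A weight extends to $G$ and is constant on conjugacy classes, so it makes $X$ finite. In the homogeneous case with $S=A$ we have $X=A$. The relation (1) with $\rho=x$ is trivial, which leaves at most $n(n-1)+n\binom n2$ relations.

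For Garside monoids, the finiteness of $X$ is stated in \cite[Section 3.1]{FG1}. We include an argument that does not use a weight. Let $d=\|\Delta\|$ and $\sup g=\min\{k\in\Z\mid g\le\Delta^k\}$. Right multiplication by $\Delta$ is an automorphism of the lattice $G$. Hence $\sup$ is subadditive, $\sup(g\Delta)=\sup g+1$ and $\sup(g\vee h)=\max(\sup g,\sup h)$. Let $x\in M$ be conjugate to $s\in S$, and put $\tau=\sup s+1$. It suffices to show that $\sup x<d\tau$.

Suppose otherwise, and set $\psi(j)=\sup(x^j)-\tau j$. Since $x$ is conjugate to $s$, we have $\psi(j)\to-\infty$ as $j\to+\infty$. Let $\mu$ be the maximum of $\psi$ on $j\ge1$, and $k$ the last point where it is attained. For $1-d\le j\le0$ we also have $\psi(j)\le(d-1)\tau\le\psi(1)\le\mu$. Put
$$y_j=x^{k+j}\Delta^{-\tau(k+j)},\qquad z_i=\bigvee_{0\le j<i}y_j\vee\bigvee_{i\le j\le d}y_j\Delta,\qquad \xi_i(g)=\sup(x^{-i}g)+\tau i.$$
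For $0\le i,j\le d$ we have $\xi_i(y_j)=\psi(k+j-i)\le\mu$, with equality if $j=i$ and strict inequality if $j>i$. So $\xi_i(z_i)=\mu+1$ and $\xi_i(z_{i+1})=\mu$. The chain $z_{d+1}<z_d<\dots<z_0=z_{d+1}\Delta$ is therefore strict, contrary to $\|\Delta\|=d$.
\end{proof}

In the numbering of \cite{DRS}, a pair $(M,S)$ is of type $\mathcal R_1$ if the following hold for all $s,t\in S$:
\begin{itemize}
\item[(i)] $(s\backslash t)s\in S$ if $s\le t$;
\item[(ii)] $s\backslash t\le s\vee t$;
\item[(iii)] $(s\backslash t)\backslash(s\vee t)\in S$;
\item[(v)] every element of $M$ has a right multiple in $P(s)$.
\end{itemize}

\begin{proposition}\label{prop-collapse}
If a right Gaussian monoid satisfies {\rm(ii)}, then it is a Garside monoid with Garside element $\delta=\bigvee S$, and {\rm(v)} holds. If it also satisfies {\rm(i)} and {\rm(iii)}, then $X=S$, and the relations of Theorem \ref{thm-main} can be chosen among those of \cite[Theorem 2.20]{DRS}.
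\end{proposition}

\begin{proof}
Condition (ii) says that $s\backslash t\in P(s)$. Hence $P(s)$ contains $s\vee t=s(s\backslash t)$ for every $t$, and so it contains $\delta=\bigvee_t(s\vee t)$. As $s$ is arbitrary, $\delta^{-1}M\delta\subseteq M$, and Lemma \ref{lem-delta} applies. The powers of $\delta$ give (v).

Assume (i) and (iii) as well. Let $\rho\in\Min(s)$, and choose $t\in S$ with $t\le\rho$. If $t\le s$, then $t\in P(s)$, so $\rho=t$, and $s^\rho\in S$ by (i). Otherwise $1\ne s\backslash t\le\rho$, so $\rho=s\backslash t$, and $s^\rho\in S$ by (iii). The corresponding relations belong to the first two families in \cite[Theorem 2.20]{DRS}, and the third family there is our (2). By induction, $s^g\in S$ for all $g\in P(s)\cap M$. In particular, $S^\delta=S$. For any $g\in P(s)$ and large $k$ we have $g\delta^k\in P(s)\cap M$, so $s^g\in S$.
\end{proof}

\subsection{Examples of presentations of Gaussian quandles}

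\begin{example}
The monoid $\langle a,b\mid aba=b^2\rangle$ is Garside with $\Delta=b^3$ \cite[Exemple 1.5]{Dehornoy}. It violates (ii), since $a\backslash b=ba\not\le b^2$. Give $a$ and $b$ the weights $1$ and $2$. As $b^3$ is central and differs from $a^6$, the elements $b$ and $a^2$ are not conjugate, so $X=\{a,b\}$. Repeated application of $g\mapsto a\backslash g$ gives $b,ba,bab,bab,\dots$. Thus $\Min(a)=\{a,bab\}$, and similarly $\Min(b)=\{b\}$. We obtain
$$\dq(A^G)=\langle a,b\mid a*b*a*b=a,\quad a*b*a=a*b*b,\quad b*a*b*a=b\rangle.$$
\end{example}

Further examples come from HNN extensions, which Picantin \cite{Pic2} studied for roots of Garside elements. Call an element of a monoid \emph{cofinal} if every element is a left divisor of one of its powers.

\begin{lemma}\label{lem-hnn}
Let $N\ne1$ be a right Gaussian monoid with group $H$, and let $u,v\in N$ be cofinal. In $H'=\langle H,a\mid a^{-1}ua=v\rangle$, put $b=a^{-1}u$, and let $N'$ be the submonoid generated by $N$, $a$ and $b$. If $N'$ is atomic, then:
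\begin{enumerate}[(1)]
\item $N'\cap H=N$;
\item every common upper bound of two elements of $H$ lies above one that belongs to $H$;
\item $N'$ is right Gaussian, and $u$ is cofinal in $N'$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{positive path} is a sequence in $H'$ whose steps are right multiplications by $a$, $b$ or elements of $N$. Consider the Bass--Serre tree \cite{Serre}, whose vertices are the cosets $gH$. We call $g\langle u\rangle$ and $ga\langle v\rangle$ the \emph{ends} of the edge from $gH$ to $gaH$. Each end is totally ordered, and a positive path crosses an edge only by stepping from one of its ends to the other.

An excursion of a positive path out of $H$ leaves and returns through the same end. It can therefore be replaced by a non-negative power of $u$ or $v$, which gives (1). Two positive paths from $H$ to a point outside $H$ pass through a common end in $H$, and the larger of their two points on it gives (2).

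Note that $ab=u$ and $ba=v$. Let $c=b$ or $1\ne c\in N$, and let $g\ge a,c$. The edge from $H$ to $aH$ separates $c$ from $a$, so a positive path from one of them to $g$ contains a point $u^k>1$. Hence $g\ge u$. Likewise, a common multiple of $b$ with $a$, or with a non-trivial element of $N$, is a multiple of $v$. By (1) and (2), joins in $N$ remain joins in $N'$. So $a\vee c=u\vee c$ and $b\vee c=v\vee c$ for $1\ne c\in N$, and $a\vee b=u\vee v$.

Finally, $av^k\le u^{k+1}$ and $bu^k\le v^{k+1}$. Hence the set of left divisors of elements of $N$ is stable under left multiplication by $N$, $a$ and $b$, and so equals $N'$. Now apply Lemma \ref{lem-local}.
\end{proof}

\begin{example}\label{ex-gaussian}
Let $N$ be the free commutative monoid on $x,y$, and take $u=x^2y$ and $v=xy^2$. The monoid $M=N'$ has a weight with values $2,2,3,3$ on $x,y,a,b$, so it is right Gaussian. It has an anti-automorphism fixing $x,y$ and exchanging $a,b$, so it is Gaussian. Since $\langle u\rangle\cap\langle v\rangle=1$, the action on the Bass--Serre tree gives $\C_G(a)=\langle a\rangle$ and $\C_G(b)=\langle b\rangle$. In particular, $G$ has trivial centre and is not a Garside group.

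For $S=A$ the weight shows that $X=A$. Lemma \ref{lem-min} gives $\Min(x)=\Min(y)=\{x,y\}$. The exponent sum of the stable letter shows that neither $a$ nor $b$ is conjugate to another atom, so $\Min(a)=\{a\}$ and $\Min(b)=\{b\}$. By Theorem \ref{thm-main} and Remark \ref{rem-variants}, the quandle $\dq(A^G)$ has generators $x,y,a,b$ and relations
$$x*y=x,\quad y*x=y,\quad c*b*a=c*y*x*x,\quad c*a*b=c*y*y*x\qquad(c\in A).$$
\end{example}

\subsection{A right Gaussian monoid for which the presentation fails}

The condition in Theorem \ref{thm-main} cannot be omitted for one-sided monoids.

\begin{theorem}\label{thm-fail}
There is a right Gaussian monoid $M$ with an atom $s$ such that $P(s)$ is not directed.
\end{theorem}

Let $\Pi$ be the free abelian group on $x,y$, and put $u=x^2y$, $v=xy$ and $\sigma=x^{-1}y$. Define
$$G_1=\langle\Pi,a\mid a^{-1}ua=v\rangle,\qquad z=va,\qquad G=\langle G_1,p,q\mid z^p=z^q=z\rangle.$$
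Let $B\subset G$ be the monoid generated by $x$, $y$, $a$, $a^{-1}u$, $p$, $p^{-1}z$, $q$ and $q^{-1}z$. Put
$$\omega=x^2pxq\qquad\text{and}\qquad s=\omega\sigma\omega^{-1},$$
so that $s\omega x=\omega y$. Let $M$ be the monoid generated by $B$ and $s$. \emph{In this subsection, $\le$ and positive paths refer to $B$.}

There is a homomorphism $\chi:G\to\Z$ with $\chi(x)=0$, $\chi(y)=2$ and $\chi(a)=\chi(p)=\chi(q)=1$. It is positive on all generators of $M$ except $x$. There is also an affine action of $G$ on $\mathbb R$ in which $x(r)=r+1$, $a(r)=2r$, and $y,p,q$ act trivially. We have $z(r)=2r+1$ and $s(r)=r-1$, and
\begin{equation}\label{eq-positive}
\chi(g)\ge0\quad\text{and}\quad g(0)\ge0\qquad\text{for all }g\in B.
\end{equation}
A word for $g\in M$ has at most $k=\chi(g)$ letters other than $x$. Each acts with slope in $[\frac12,2]$ and constant term in $[-1,1]$. If $x$ occurs $n$ times, then $g(0)\ge2^{-k}n-2^kk$. So $n$ is bounded, and $M$ is atomic, as is the submonoid generated by any subset of its generators. The same two invariants show that $s$ is an atom.

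Lemma \ref{lem-hnn} now applies to the extension of $\Pi$ by $a$. Since $zv^k=vu^ka\ge v^{k+1}$, we have $z^k\ge v^k$ for all $k\ge0$, so $z$ is cofinal in the resulting monoid. Two more applications of the lemma show that $B$ is right Gaussian.

\begin{lemma}\label{lem-horizon}
If $k\ge1$, and $g\ge z^i$ and $g\ge\sigma^kz^j$ for some $i,j\in\Z$, then $g\ge y^k$.
\end{lemma}

\begin{proof}
We may assume that $i,j<0$. By Lemma \ref{lem-hnn}, we may also assume that $g$, and positive paths to it from $z^i$ and $\sigma^kz^j$, lie in $G_1$. In the tree of $G_1$, the point $z^i$ is separated from $\Pi$ by the edge with end $\langle v\rangle$. The point $\sigma^kz^j$ is separated from $\Pi$ by a different edge, with end $\sigma^k\langle v\rangle$. If $z^i\le v^n$, then $2^{-i}(n+1)-1\ge0$ by \eqref{eq-positive}, so $n\ge0$. Thus the first path can meet $\Pi$ only in points above $1$, and the second only in points above $\sigma^k$.

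If both paths meet $\Pi$, then $g\ge1\vee\sigma^k=y^k$. If the first does not, then the second contains a point $v^n\ge\sigma^k$. If the second does not, then the first contains a point $\sigma^kv^n\ge1$. In both cases $n\ge k$, and this point is above $y^k$.
\end{proof}

We pass to the oriented Bass--Serre tree of $G$ as an extension of $G_1$ by $p$ and $q$, and place $g\in G$ at the vertex $gG_1$. Let $E_p$ be the edge from $G_1$ to $x^2pG_1$, and $E_q$ the edge from $x^2pG_1$ to $\omega G_1$. Let $U\subset V$ be the sets of elements on the same side as $1$ of $E_p$ and of $E_q$, respectively. We need four facts.
\begin{enumerate}[(a)]
\item For $k\ge1$, the geodesic from $1$ to $s^k$ crosses $E_p$ and $E_q$ forwards, and then $s^kE_q$ and $s^kE_p$ backwards. Indeed, $\omega\sigma^k\omega^{-1}$ is reduced, as $\sigma^k\notin\langle z\rangle$.
\item The stabiliser of $E_p$ is generated by $\zeta=x^2zx^{-2}$, and $V\cup\zeta^jV=G$ for $j\ne0$. Indeed, $z$ and $xzx^{-1}$ have different fixed points on $\mathbb R$, so $E_q$ and $\zeta^jE_q$ are distinct edges with the same origin.
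\item $\zeta^j\notin B$ for $j\ne0$, by \eqref{eq-positive}, since $\chi(\zeta^j)=3j$ and $\zeta^j(0)=1-2^j$.
\item Every $g\le1$ lies in $U$. Otherwise a positive path from $g$ to $1$ contains some $x^2z^j$. Then $j\le0$ and $z^{-j}x^{-2}(0)<0$, contrary to \eqref{eq-positive}.
\end{enumerate}

Suppose that $t$ lies above $s^k$, with $k\ge1$, and above an element of $V$. By (a), the two positive paths to $t$ together cross $E_q$ and $s^kE_q$. So $t$ lies above points of $\omega\langle z\rangle$ and of $\omega\sigma^k\langle z\rangle$, and Lemma \ref{lem-horizon} gives
\begin{equation}\label{eq-key}
t\ge\omega y^k=s^{k-1}\omega x^{k-1}y\ge s^{k-1}.
\end{equation}

Call $g$ a \emph{source} of $t\in G$ if $gs^k\le t$ and $gs^{k-1}\not\le t$ for some $k\ge1$. Call it a \emph{proper source} if moreover $gs^k\ne t$. Write $L(t)=\{h\in G\mid h\le t\}$.

\begin{lemma}\label{lem-source}
Let $g$ be a source of $t$.
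\begin{enumerate}[(1)]
\item $L(t)\cap gV=\emptyset$.
\item If $g'\ne g$ is another source of $t$, then $gU\cap g'U=\emptyset$.
\item If $g$ is proper, then $gU\subseteq tU$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{eq-key}. For the rest, recall that two half-trees which meet, and whose complements meet, are nested.

(2) Neither $gU$ nor $g'U$ contains $t$. If they meet, we may therefore assume that $g'U\subseteq gU$. Some $g's^l$ with $l\ge1$ lies in $L(t)$, and so outside $gU$. The geodesic from $g'$ to $g's^l$ then crosses $gE_p$ forwards, and (a) gives $g'E_p=gE_p$. By (b), $t\in gV\cup g'V$, contrary to (1).

(3) We may take $t=1$. Then $gs^k<1$, and $gs^k\in U$ by (d). If $g\notin U$, the geodesic from $g$ to $gs^k$ crosses $E_p$ backwards. Then (a) and (b) give $gs^k\in\langle\zeta\rangle$, contrary to (c). So $U$ meets $gU$. Since $1\notin gU$ and $G$ preserves orientations, the terminal vertex of $E_p$ lies outside both $U$ and $gU$. Thus the two sets are nested, and $1\notin gU$ gives $gU\subseteq U$.
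\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-fail}]
Fix $t\in G$, and form a rooted tree of \emph{nodes} as follows. The root is $t$, its children are its sources, and the children of any other node are its proper sources. Every node $g$ satisfies $t\in gM$. By (d) and Lemma \ref{lem-source}, the sets $L(g)$ attached to distinct nodes are disjoint.

If $g$ is a node and $h\in L(g)$, then $hs^{-1}$ lies in $L(g)$ or is a node. Indeed, if $hs^{-1}\not\le g$, then $hs^{-1}$ is a source of $g$. It is a child of $g$ unless $h=g$ and $g$ is not the root, in which case it is a child of the parent of $g$. It follows that the sets $L(g)$ cover $tM^{-1}$.

Let $c$ and $d$ be generators of $M$ with $d\in B$, and let $t\in cM\cap dM$. Take the node $g$ with $d\in L(g)$. Then $1\in L(g)$ and $1\ne g$, so $1$ is not a node. By the last paragraph, the set $L(g')$ containing $c$ also contains $1$, so $g'=g$. If $c\in B$, then $g\ge c\vee d$. If $c=s$, then $g\ge\omega y\vee d$ by \eqref{eq-key}. With joins taken in $B$, we have shown that
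\begin{equation}\label{eq-lcm}
cM\cap dM=(c\vee d)M\quad(c\in B),\qquad sM\cap dM=(\omega y\vee d)M.
\end{equation}
Since $s\omega x=\omega y$, induction on word length shows that every element of $M$ has a right multiple in $B$. By Lemma \ref{lem-local}, $M$ is right Gaussian, with group of fractions $G$.

We claim that $P(s)\cap M=\{s^k\mid k\ge0\}$, where $P(s)$ is formed with respect to $M$. If not, cancelling powers of $s$ gives $g\in M\setminus sM$ with $g\ne1$ and $sg\in gM$. By \eqref{eq-lcm}, $sg\in\omega yM$, so $g\in\omega xM$. Also, $xM\cap yM=xyM$ implies that $x^nM\cap yM=x^nyM$. Hence, if $g\in\omega x^nM$, then $sg\in\omega x^nyM=s\omega x^{n+1}M$. So $g\in\omega x^nM$ for every $n$, which contradicts atomicity.

The element $h=\omega x\omega^{-1}$ commutes with $s$, so $h\in P(s)$. By the claim, a common upper bound of $1$ and $h$ in $P(s)$ would have the form $s^k=hs^l$. This is impossible, since $x\notin\langle\sigma\rangle$.
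\end{proof}

\section{Lower bounds for presentations of Dehn quandles of groups}\label{sec-lower}

In \cite[Theorem 3.1]{DRS}, generators of centralisers are turned into relations of the Dehn quandle. We now go in the opposite direction, using the coset quandles of Joyce \cite{Joyce}.

\subsection{Relations and centralisers}

Let $d(H)$ denote the least number of generators of a group $H$.

\begin{theorem}\label{thm-lower}
Let $S$ be a finite generating set of a group $G$, and let $s_1,\dots,s_c$ represent the conjugacy classes in $S^G$. If $\dq(S^G)$ has a presentation with $r<\infty$ relations, on any generating set, then
$$r\ge\sum_{i=1}^c\big(d(\C_G(s_i))-1\big).$$
\end{theorem}

\begin{proof}
Let $Y$ be the generating set, and denote images in $G$ by a bar. The elements $\bar y$ generate $G$ and meet every class in $S^G$. So we may assume that $s_i=\bar y_i$ with $y_i\in Y$. For $y\in Y$ with $\bar y$ conjugate to $s_i$, choose $g_y$ with $\bar y=g_ys_ig_y^{-1}$, taking $g_{y_i}=1$. Each relation has the form $w\cdot y=w'\cdot y'$, where $w,w'\in F(Y)$ and $\bar y,\bar y'$ are conjugate to the same $s_i$. It yields the element $(\bar w'g_{y'})^{-1}\bar wg_y$ of $\C_G(s_i)$. Let $H_i$ be generated by $s_i$ and the elements obtained in this way from its class. Then $\sum_i(d(H_i)-1)\le r$.

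The disjoint union $Q$ of the sets $G/H_i$ is a quandle under $gH_i*hH_j=hs_jh^{-1}gH_i$. The assignment $y\mapsto g_yH_i$ respects the relations, so it defines a homomorphism $\dq(S^G)\to Q$. This map commutes with the action of each $\bar y$, and hence of $G$. As it sends $s_i$ to the coset $H_i$, we get $\C_G(s_i)=H_i$.
\end{proof}

Together with \cite[Corollary 3.2]{DRS}, which is the sufficiency, this gives the following.

\begin{corollary}\label{cor-iff}
Let $G$ be a finitely presented group with a finite generating set $S$. Then $\dq(S^G)$ is finitely presented if and only if $\C_G(s)$ is finitely generated for every $s\in S$.
\end{corollary}

\subsection{Examples requiring many relations}

\begin{example}
Let $M=\langle a,b\mid ba=ab^2\rangle$ be the Baumslag--Solitar monoid. Its elements are uniquely of the form $a^km$ with $m=b^i$ and $k,i\ge0$, and $\|a^kb^i\|=k+i$. We have $a^kb^i\le a^lb^j$ exactly when $k\le l$ and $2^{-k}i\le2^{-l}j$, so $M$ is right Gaussian. The right g.c.d.\ of $a^kb^i$ and $a^lb^j$ is $a^eb^{\min(i,j)}$, where $e\le\min(k,l)$ is maximal with $2^e\mid i-j$. Thus Theorem \ref{thm-main} gives a presentation of $\dq(A^G)$. However, $\C_G(b)\cong\Z[\frac12]$, so this quandle has no finite presentation.
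\end{example}

In many examples of \cite{DRS}, the cubically many relations of type (2) turn out to be redundant. In general their number cannot be reduced by more than a constant factor, even after a change of generators.

\begin{theorem}\label{thm-cubic}
For every positive multiple $n$ of $8$, there is a homogeneous Garside monoid with $n$ atoms such that every presentation of $\dq(A^G)$ has at least $n^3/64$ relations.
\end{theorem}

\begin{proof}
Write $n=8m$. Let $F$ be free on $f_1,\dots,f_m,f_1',\dots,f_m'$, and let $K=F\times\langle z\rangle$ with $z$ of infinite order. Let $T\subset K$ consist of the $2m$ basis letters $f$ and the $2m$ elements $zf^{-1}$. Put $\bar c=zc^{-1}$ for $c\in T$. By \cite[Proposition 5.2]{DP}, the monoid $N$ on $T$ defined by equating all the products $c\bar c$ is Garside. Its group is $K$. Let $\ell:K\to\Z$ send $T$ to $1$. Let $\theta$ be the involution of $K$ that fixes $z$ and exchanges each $f_i$ with $f_i'$. It preserves $N$ and $\ell$, and its fixed subgroup is $\langle z\rangle$.

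Let $G$ be the set $K\times K$ with the group law
$$(g,h)(g',h')=\big(g\,\theta^{\ell(h)}(g'),\;h\,\theta^{\ell(g)}(h')\big).$$
The submonoid $M=N\times N$ has the weight $\lambda(g,h)=\ell(g)+\ell(h)$. It is homogeneous, with the $8m$ atoms $(c,1)$ and $(1,c)$ for $c\in T$. Since $(g,h)M=gN\times hN$, it is right Gaussian. The element $(z,z)$ is central and is a multiple of every atom, so $M$ is Garside by Lemma \ref{lem-delta}.

The homomorphism $(g,h)\mapsto\ell(g)$ separates the two kinds of atoms. The equation $(c,1)(g,h)=(g,h)(c',1)$ reads
$$cg=g\,\theta^{\ell(h)}(c'),\qquad\theta(h)=h.$$
It forces $h\in\langle z\rangle$, so $\ell(h)$ is even and $c=c'$. The same holds for atoms of the second kind. Thus the atoms are pairwise non-conjugate. Define $\eta:K\to\Z^m$ by $\eta(f_i)=\eta(f_i')=e_i$ and $\eta(z)=0$. Then $\eta_1(g,h)=\eta(g)$ and $\eta_2(g,h)=\eta(h)$ are homomorphisms on $G$, and one of them vanishes on the centraliser of any given atom.

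Let $\Lambda=\Z^m\otimes\Z^m$, and give $G\times\Lambda$ the group law
$$(\gamma,\alpha)(\gamma',\alpha')=\big(\gamma\gamma',\;\alpha+\alpha'+\eta_1(\gamma)\otimes\eta_2(\gamma')\big).$$
Let $\widehat G$ be the subgroup generated by the set $\widehat A$ of elements $\hat a=(a,0)$ with $a\in A$. The cocycle vanishes on $\C_G(a)$, so the subgroup $\C_G(a)\times\Lambda$ is a direct product. Hence $\C_{\widehat G}(\hat a)$ is the full preimage of $\C_G(a)$ in $\widehat G$. As the atoms are pairwise non-conjugate, the projection $\dq(\widehat A^{\widehat G})\to\dq(A^G)$ is an isomorphism.

The elements $(f_i^2,1)$ and $(1,f_j^2)$ commute in $G$, and their lifts have commutator $(1,4e_i\otimes e_j)$. So $\widehat G$ contains $1\times4\Lambda$. The homomorphism
$$\C_{\widehat G}(\hat a)\to\Z\oplus\Lambda,\qquad(\gamma,\alpha)\mapsto(\lambda(\gamma),\alpha),$$
therefore has an image of rank $m^2+1$. Applying Theorem \ref{thm-lower} to $\widehat G$ gives $r\ge8m\cdot m^2=n^3/64$.
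\end{proof}

\begin{remark}\label{rem-open}
The set $X$ can be infinite in a two-sided Gaussian monoid. The monoid $B\cap G_1$ of the previous section is Gaussian, by the anti-automorphism of Example \ref{ex-gaussian}, and it contains $v^{-n}av^n=x^na$ for all $n\ge0$. Theorem \ref{thm-main} presents the Dehn quandle of every such monoid, but we do not know whether a finite presentation always exists. By Corollary \ref{cor-iff}, this amounts to asking whether positive elements of Gaussian groups always have finitely generated centralisers.
\end{remark}

\end{document}
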